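\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\mcl}{\mathcal}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\nor}[1]{\left\|#1\right\|_\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Monotone schemes for pathwise viscosity solutions:\\
short proofs of the error estimate and of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Seeger's pathwise error estimate for monotone
approximations of stochastic Hamilton--Jacobi equations. The proof is an
induction over the time steps, in which the scheme and the equation take turns
advancing a two-point inequality. It uses no penalization in time and no
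regularity estimates, and it shows that two of the three terms in the original
bound can be deleted.

We also prove, by a one-step induction, Seeger's qualitative convergence theorem
for second-order equations. The known rates of convergence follow quickly from
the error estimate. For Brownian paths, the almost sure rate
$h^{1/3}|\log h|^{1/3}$ improves to $h^{1/3}$.
\end{abstract}

\section{Introduction}

We study monotone approximation schemes for the initial value problem
\begin{equation}\label{E:eq}
du=F(D^2u,Du)\,dt+\sum_{i=1}^m H^i(Du)\circ dW^i
\quad\text{in }\RR^d\times(0,T],\qquad u(\cdot,0)=u_0,
\end{equation}
in which $F$ is degenerate elliptic and the path $W:[0,T]\to\RR^m$ is merely
continuous. Solutions are understood in the pathwise viscosity sense of Lions and
Souganidis.

The theory of such schemes is due to Seeger \cite{Se}, and it has two general
theorems. One says that monotone, consistent schemes converge
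\cite[Theorem 4.1]{Se}. The other is an error estimate for $F\equiv0$
\cite[Theorem 5.1]{Se}, from which all the rates in \cite{Se} are derived. Our
main purpose is to give a much simpler proof of the error estimate, in a stronger
form. We prove the convergence theorem as well. Both are obtained in their full
generality.

\subsection{The main results}

A scheme is a family of operators $S_h(t,s;\zeta)$ acting on functions of $x$,
where $h>0$, $0\le s\le t\le T$, and $\zeta$ is a continuous path. Given a
partition $\mcl P=\{0=t_0<\dots<t_N=T\}$, it produces the function
$v_h=v_h(\cdot;\zeta,\mcl P)$ defined by
\begin{equation}\label{E:vh}
v_h(\cdot,0)=u_0,\qquad
v_h(\cdot,t)=S_h(t,t_n;\zeta)v_h(\cdot,t_n)\quad\text{for }t\in(t_n,t_{n+1}].
\end{equation}
The general statements are Theorems \ref{T:conv} and \ref{T:path} below. To
illustrate the latter, take $d=m=1$, $F\equiv0$, and $H$ smooth and Lipschitz, let
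$u_0$ have Lipschitz constant $L$, and consider, for $\theta\in(0,1]$, the
Lax--Friedrichs scheme
\begin{equation}\label{E:LF}
\begin{split}
S_h(t,s;\zeta)w(x)=w(x)&+H\Big(\frac{w(x+h)-w(x-h)}{2h}\Big)(\zeta(t)-\zeta(s))\\
&+\frac\theta2\big(w(x+h)+w(x-h)-2w(x)\big).
\end{split}
\end{equation}

\begin{theorem}\label{T:intro}
Suppose that $\zeta$ is affine on each step of $\mcl P$, with
$\nor{H'}|\zeta(t_{n+1})-\zeta(t_n)|\le\theta h$, and let $v$ solve \eqref{E:eq}
with the path $\zeta$. Then, for a constant $C$ depending only on $L$ and $H$,
\[
\nor{v_h-v}\le C\sqrt N\,h .
\]
\end{theorem}

The bound in \cite[Theorems 1.2 and 5.1]{Se} is, for every $\epsilon>0$,
\begin{equation}\label{E:Seeger}
\nor{v_h-v}\le\frac1\epsilon\sum_{n=0}^{N-1}(t_{n+1}-t_n)^2+C\sqrt N\,h
+\max_{s,t\in[0,T]}\Big\{C|\zeta(s)-\zeta(t)|-\frac{|s-t|^2}{2\epsilon}\Big\}.
\end{equation}
Its first and last terms are nonnegative, so Theorem \ref{T:intro} implies it.
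Without them, the logarithm also disappears from the Brownian rate.

\begin{theorem}\label{T:introBM}
Let $W$ be a Brownian motion. There are piecewise linear interpolations $W_h$ of
$W$, partitions $\mcl P_h$, and a deterministic constant $C=C(L,H,\theta)$ such
that, almost surely,
\[
\limsup_{h\to0}h^{-1/3}\nor{v_h(\cdot;W_h,\mcl P_h)-u}\le C(1+\sqrt T).
\]
\end{theorem}

\subsection{Background and earlier work}

Pathwise viscosity solutions were introduced by Lions and Souganidis
\cite{LS1,LS2,LS3}. The notes \cite{So} survey the theory, and their Section 11
presents the results of \cite{Se}. We know of no proof of \eqref{E:Seeger} other
than Seeger's. Schemes for the related conservation laws with rough flux were
analyzed by Hoel, Karlsen, Risebro, and Storr{\o}sten \cite{HKRS}.

Most of our ingredients are borrowed. The hypotheses on the schemes, and the
approximating paths of Section \ref{S:rates}, come from \cite{Se}. Bounding the
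difference of two exact solutions, at points $x$ and $y$, by a function of $x-y$
and of the difference of their paths is the method of Lions and Souganidis for
proving stability; see \cite{LS2,So} and \cite[Proposition A.2]{Se2}. The function
we use for this purpose is the Hopf-type function of \cite[Section 3]{Se}, in the
multi-time form used by Gassiat and Seeger \cite[Section 2]{GS} (see also Lions
and Rochet \cite{LR}), with its slopes restricted to a ball. Our contribution is
the observation that, for a scheme and an exact solution, this two-point
inequality can be advanced one variable at a time.

The proof of the qualitative theorem follows, like the one in \cite{Se}, the
method of Barles and Souganidis \cite{BS}, and the gain there is more modest. A
single discrete maximum principle gives the uniform bound, the initial condition,
and the viscosity inequalities.

\subsection{Organization of the paper}

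Section \ref{S:disc} compares our argument with the earlier one. Section
\ref{S:def} contains the definitions and the smooth solutions. The convergence
theorem is proved in Section \ref{S:conv}, the error estimate in Section
\ref{S:path}, and the rates in Section \ref{S:rates}. The proof of the error
estimate consists of Lemma \ref{L:Hopf} and Section \ref{S:path}, and is
independent of Section \ref{S:conv}.

\subsection{Notation}

We write $D$ for the gradient in $x$, $z\cdot H=\sum_i z_iH^i$ for $z\in\RR^m$,
and $\osc(\zeta,s,t)$ for the diameter of $\zeta([s,t])$. The longest step of a
partition is $|\mcl P|$, and $(B)UC$ denotes the (bounded) uniformly continuous
functions.

\section{Monotone schemes and the doubling of variables}\label{S:disc}

\subsection{The classical setting}

For $u_t=H(Du)$, Crandall and Lions \cite{CL} proved that monotone difference
schemes converge at the rate $h^{1/2}$. They maximize $v_h(x,s)-v(y,t)$ minus
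penalties in $x-y$ and $s-t$, and at the maximum they compare an inequality coming
from the scheme with one coming from the equation. Since $N$ is of order $1/h$ in
that setting, their rate is $\sqrt N\,h$.

\subsection{The pathwise setting}

The proof of \eqref{E:Seeger} in \cite{Se} follows the same plan. The spatial
penalty must now be a smooth solution of the equation, which exists only while
$\zeta(s)-\zeta(t)$ is small. It is therefore extended to all pairs $(s,t)$ by a
projection, and the maximum must be shown to lie in the good region. The argument
also needs time regularity estimates for the penalty, for $v$, and for $v_h$, two
piecewise constant correctors, and a separate analysis of $s=0$ and $t=0$. The
penalty $|s-t|^2/2\epsilon$ is the source of the first and last terms in
\eqref{E:Seeger}.

We do not maximize over $(s,t)$. Instead we move this pair along the staircase
\[
(t_n,t_n)\ \longrightarrow\ (t_{n+1},t_n)\ \longrightarrow\ (t_{n+1},t_{n+1}).
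\]
The first move is made by the scheme and costs one consistency error. The second
is made by the equation and costs nothing. The two times are never more than one
step apart, so the penalty stays smooth and none of the devices above is needed.

\section{Pathwise viscosity solutions}\label{S:def}

\subsection{Assumptions on the nonlinearities}

For the convergence theorem we assume that
\begin{equation}\label{A:second}
\begin{gathered}
F\text{ is Lipschitz and nondecreasing in its matrix argument},\\
H\in C^k(\RR^d;\RR^m)\text{ for some }k\ge2,\qquad u_0\in BUC(\RR^d).
\end{gathered}
\end{equation}
For the error estimate we assume instead that
\begin{equation}\label{A:first}
\begin{gathered}
F\equiv0,\qquad \nor{Du_0}\le L,\qquad H\text{ is Lipschitz},\\
H^i=H^i_1-H^i_2\text{ with }H^i_1,H^i_2\text{ convex and nonnegative}.
\end{gathered}
\end{equation}
These are the assumptions of the corresponding theorems in \cite{Se}.

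\subsection{Smooth solutions of the Hamilton--Jacobi part}

Consider, for $x\in\RR^d$ and $z$ in a ball about $0\in\RR^m$, the system
\begin{equation}\label{E:system}
D_z\Phi(x,z)=H(D\Phi(x,z)).
\end{equation}
If $\Phi$ is a $C^1$ solution and $a\in\RR^m$, we call
$\Psi(x,t)=\Phi(x,\zeta(t)-a)$, on any time interval where it is defined, a
\emph{smooth solution driven by $\zeta$}. It satisfies
$d\Psi=\sum_iH^i(D\Psi)\circ d\zeta^i$, by the chain rule if $\zeta$ is smooth and
by continuous extension in general. The system is invariant under translations,
the addition of constants, and the reflection
\[
\check\Phi(x,z):=-\Phi(-x,-z).
\]

Under \eqref{A:first}, put
\[
G(p):=\tfrac12|p|^2+\sum_{i=1}^m\big(H^i_1(p)+H^i_2(p)\big),\qquad
A:=\max_{|p|\le L}G(p),
\]
and, for $|z|<\delta$,
\begin{equation}\label{E:Hopf}
\Phi_\delta(x,z):=\max_{|p|\le L}\big\{p\cdot x+z\cdot H(p)-\delta G(p)\big\}.
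\end{equation}

\begin{lemma}\label{L:Hopf}
The function $\Phi_\delta$ is a $C^1$ solution of \eqref{E:system} with
$|D\Phi_\delta|\le L$, its gradient $D\Phi_\delta$ is $\delta^{-1}$-Lipschitz in
$x$, and
\begin{equation}\label{E:cone}
L|x|-2A\delta\le\Phi_\delta(x,z)\le L|x|.
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
g:=\delta G-z\cdot H=\tfrac\delta2|p|^2
+\sum_{i=1}^m\big((\delta-z_i)H^i_1+(\delta+z_i)H^i_2\big)
\]
takes values in $[0,2A\delta]$ for $|p|\le L$, which gives \eqref{E:cone}. It is
$\delta$-strongly convex, so the maximizer in \eqref{E:Hopf} is unique, and hence
continuous in $\xi=(x,z)$. If $p$ and $p'$ are the maximizers at $\xi$ and $\xi'$,
then
\[
(p,H(p))\cdot(\xi'-\xi)\le\Phi_\delta(\xi')-\Phi_\delta(\xi)
\le(p',H(p'))\cdot(\xi'-\xi).
\]
Thus $\Phi_\delta$ is $C^1$, with $D\Phi_\delta=p$ and $D_z\Phi_\delta=H(p)$.
Finally, let $z'=z$. Strong convexity gives
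$p'\cdot x-g(p')+\frac\delta2|p-p'|^2\le p\cdot x-g(p)$. Adding the same inequality
with the two points exchanged, we get $\delta|p-p'|^2\le(p-p')\cdot(x-x')$.
\end{proof}

Under \eqref{A:second}, smooth solutions come from the method of characteristics.
Let $\mcl T$ be the set of $C^\infty$ functions on $\RR^d$ that are constant
outside a ball. For $\phi\in\mcl T$ and $|z|$ less than some $r_\phi>0$, the map
$Y(x,z)=x-\sum_iz_iDH^i(D\phi(x))$ is a diffeomorphism in $x$, and
\[
\Phi(Y(x,z),z)=\phi(x)+z\cdot H(D\phi(x))+D\phi(x)\cdot(Y(x,z)-x)
\]
defines a solution of \eqref{E:system} with $\Phi(\cdot,0)=\phi$. It is $C^k$,
because $D\Phi(Y(x,z),z)=D\phi(x)$. For $x$ outside a fixed ball it equals
$\phi(x)+z\cdot H(0)$, so $z\mapsto\Phi(\cdot,z)$ is continuous in the
$C^k(\RR^d)$ norm. For constant $\phi$ we may take $r_\phi=\infty$.

Any two $C^2$ solutions of \eqref{E:system} are locally ordered by their data:
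\begin{equation}\label{E:local}
\hat\Phi(\cdot,0)\le\Phi(\cdot,0)\text{ near }\bar x
\quad\Longrightarrow\quad \hat\Phi\le\Phi\text{ near }(\bar x,0).
\end{equation}
Indeed, $w(x,\tau)=(\Phi-\hat\Phi)(x,\tau z)$ solves a transport equation
$w_\tau=\beta\cdot Dw$ with $\beta=O(|z|)$ near $\bar x$. Hence $w(x,1)=w(x',0)$
for some $x'=x+O(|z|)$.

\subsection{The definition and two known facts}

\begin{definition}[\cite{LS1,So}]\label{D:sol}
Assume \eqref{A:second}. An upper semicontinuous function $u$ is a subsolution of
the equation in \eqref{E:eq} if
\[
\psi'(\bar t)\le F(D^2\Psi(\bar x,\bar t),D\Psi(\bar x,\bar t))
\]
whenever $u-\Psi-\psi$ has a local maximum at
$(\bar x,\bar t)\in\RR^d\times(0,T]$, where $\psi\in C^1([0,T])$ and
$\Psi(x,t)=\Phi(x,W(t)-W(\bar t))$ for a $C^2$ solution $\Phi$ of
\eqref{E:system}. Supersolutions are defined symmetrically, and a solution is
both.
\end{definition}

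We use two facts from the well-posedness theory. Both are also used in \cite{Se},
and neither concerns schemes.
\begin{enumerate}
\item[(W1)] Under \eqref{A:second}, if $u$ is a bounded subsolution, $v$ is a
bounded supersolution, and $u(\cdot,0)\le u_0\le v(\cdot,0)$, then $u\le v$
\cite{LS3,So}.
\item[(W2)] Under \eqref{A:first}, the pathwise solution
$u\in UC(\RR^d\times[0,T])$ depends continuously on $W$ in the uniform norms. For
piecewise linear $W$, it is the classical viscosity solution on each linear piece
\cite{LS2}, \cite[Section 7]{So}.
\end{enumerate}
The proof of \eqref{E:Seeger}, where the path is piecewise linear and $v$ is the
classical viscosity solution, needs neither of them.

\section{The general convergence result}\label{S:conv}

Let $W_h\to W$ uniformly, let $\rho_h\to0$, and abbreviate
$S_h(t,s)=S_h(t,s;W_h)$. We assume that, for $0\le t-s\le\rho_h$, these operators
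act on $BUC(\RR^d)$, are monotone, and commute with constants. Thus
\begin{equation}\label{A:mono}
w_1\le w_2+c\quad\Longrightarrow\quad S_h(t,s)w_1\le S_h(t,s)w_2+c
\qquad(c\in\RR).
\end{equation}
We also assume consistency: if $\Psi_h$ are smooth solutions driven by $W_h$,
continuous in time with values in $C^k(\RR^d)$, if $0<t_h-s_h\le\rho_h$, and if
$\Psi_h(\cdot,s_h)\to\varphi$ in $C^k(\RR^d)$, then
\begin{equation}\label{A:cons}
\frac{S_h(t_h,s_h)\Psi_h(\cdot,s_h)-\Psi_h(\cdot,t_h)}{t_h-s_h}
\longrightarrow F(D^2\varphi,D\varphi)\quad\text{uniformly in }\RR^d.
\end{equation}
Here $C^k(\RR^d)$ consists of the functions that are bounded together with their
derivatives up to order $k$. In \cite{Se} the hypothesis is printed with
$\Psi_h(\cdot,s_h)$ subtracted, but \eqref{A:cons} is the form used in the proof
and checked in the examples there. Translation invariance, which is also assumed
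there, is not needed.

\begin{theorem}\label{T:conv}
Assume \eqref{A:second}, \eqref{A:mono}, and \eqref{A:cons}, and let
$|\mcl P_h|\le\rho_h$. Then $u_h:=v_h(\cdot;W_h,\mcl P_h)$ converges locally
uniformly to the solution of \eqref{E:eq} as $h\to0$.
\end{theorem}

The proof rests on a discrete maximum principle. Let $\phi\in\mcl T$, with
associated solution $\Phi$, and let $I=[\sigma,\tau]\subset[0,T]$ be a
nondegenerate interval containing $\bar t$ on which $|W-W(\bar t)|<r_\phi$. For
$b\in\RR$ and small $h$, set
\begin{gather*}
\Psi(x,t)=\Phi(x,W(t)-W(\bar t)),\qquad \Psi_h(x,t)=\Phi(x,W_h(t)-W(\bar t)),\\
e_h(x,t)=u_h(x,t)-\Psi_h(x,t)-b(t-\bar t),
\end{gather*}
and let $\sigma_h$ be the first point of $\mcl P_h$ in $I$.

\begin{lemma}\label{L:max}
If $O\subset\RR^d$ and $b>\sup_{O\times I}F(D^2\Psi,D\Psi)$, then, for small $h$,
\[
e_h\le c_h:=\max\Big\{\sup_{\RR^d}e_h(\cdot,\sigma_h),\
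\sup_{O^c\times I}e_h\Big\}\quad\text{in }\RR^d\times[\sigma_h,\tau].
\]
\end{lemma}

\begin{proof}
For small $h$ and all $s,t\in I$ with $0<t-s\le\rho_h$,
\[
S_h(t,s)\Psi_h(\cdot,s)\le\Psi_h(\cdot,t)+b(t-s)\quad\text{in }O.
\]
Otherwise a sequence of counterexamples with $s_h\to s$ would contradict
\eqref{A:cons} for $\varphi=\Psi(\cdot,s)$. Now suppose that
$e_h(\cdot,t_n)\le c_h$ for some $t_n\in I$, and let $t\in(t_n,t_{n+1}]\cap I$.
Then $e_h(\cdot,t)\le c_h$ holds in $O$ by \eqref{A:mono} and the last display, and
in $O^c$ by the definition of $c_h$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
Let $u^*(x,t)$ and $u_*(x,t)$ be the upper and lower limits of $u_h(y,s)$ as
$(y,s,h)\to(x,t,0)$. We give the arguments for $u^*$; those for $u_*$ are
symmetric.

\emph{Step 1: $O=\RR^d$.} Take $\sigma=\bar t=0$, $\phi\ge u_0$, and $b$ large.
Lemma \ref{L:max} gives $u_h\le\Psi+bt+o(1)$ uniformly in $\RR^d\times[0,\tau]$.
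With $\phi$ constant and $\tau=T$, this and the symmetric bound show that
$|u_h|\le M$ for some $M$ and all small $h$. Since $u_0$ is the infimum of the
functions $\phi\in\mcl T$ above it, we also get $u^*(\cdot,0)\le u_0$.

\emph{Step 2: $O$ is a ball.} Suppose that the inequality in Definition
\ref{D:sol} fails for $u^*$ at $(\bar x,\bar t)$, with test functions $\hat\Psi$
and $\psi$. Normalize them so that $\hat\Psi=u^*$ and $\psi=0$ at this point. Let
$q$ be the second-order Taylor polynomial of $\hat\Psi(\cdot,\bar t)$ at $\bar x$
plus $\gamma|x-\bar x|^2$, and choose $\gamma>0$ and $b$ so that
\[
F(D^2q(\bar x),Dq(\bar x))<b<\psi'(\bar t).
\]
In a punctured ball about $\bar x$ we have
$q>\hat\Psi(\cdot,\bar t)\ge u^*(\cdot,\bar t)$. Joining $q$ to the constant $M+1$
by a cutoff gives $\phi\in\mcl T$ with $\phi=q$ near $\bar x$ and
$\phi>u^*(\cdot,\bar t)$ away from $\bar x$.

The upper limit of $e_h$ is $e=u^*-\Psi-b(t-\bar t)$, and $e(\bar x,\bar t)=0$.
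Near $(\bar x,\bar t)$ we have $\hat\Psi\le\Psi$ by \eqref{E:local}, and so
\[
F(D^2\Psi,D\Psi)<b,\qquad\text{and}\qquad
e\le\psi(t)-b(t-\bar t)<0\ \text{ if }t<\bar t .
\]
Fix a small open ball $O\ni\bar x$, and then
$I=[\bar t-\epsilon,\min(\bar t+\epsilon,T)]$, so that these inequalities hold on
$\overline O\times I$ and $e<0$ on $O^c\times I$. The last condition holds for
small $\epsilon$. Indeed, $e_h\le-\frac12$ for $x$ outside a fixed ball, $t$ near
$\bar t$, and $h$ small, while on the compact remainder we use that $e$ is upper
semicontinuous and negative on $O^c\times\{\bar t\}$.

Thus $e<0$ on $\RR^d\times\{\sigma\}$ and on $O^c\times I$. Since
$\sigma_h\to\sigma$, the same compactness gives $\limsup_{h\to0}c_h<0$. Lemma
\ref{L:max} then yields $e(\bar x,\bar t)<0$, a contradiction.

Hence $u^*$ is a subsolution, $u_*$ is a supersolution, and (W1) gives
$u^*\le u_*$. The two limits therefore coincide, which proves the theorem.
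\end{proof}

\section{The pathwise estimate}\label{S:path}

From now on we assume \eqref{A:first}, and the operators $S_h$ act on
$UC(\RR^d)$. Following \cite{Se}, we assume that there are $\lambda_0,K>0$ such
that, whenever $\osc(\zeta,s,t)\le\lambda_0h$,
\begin{equation}\label{A:qmono}
S_h(t,s;\zeta)\text{ is monotone and commutes with the addition of constants,}
\end{equation}
and
\begin{equation}\label{A:qcons}
\nor{S_h(t,s;\zeta)\Psi(\cdot,s)-\Psi(\cdot,t)}\le K\nor{D^2\Psi}h^2
\end{equation}
for every smooth solution $\Psi$ driven by $\zeta$ on $[s,t]$ whose gradient is
bounded and Lipschitz in $x$. Again, translation invariance is not needed.

For example, \eqref{E:LF} satisfies both conditions with
$\lambda_0=\theta/\nor{H'}$ and $K=3/2$. It is nondecreasing in $w(x)$ and
$w(x\pm h)$. The centered difference, the last term of \eqref{E:LF}, and the Taylor
remainder in $z$ each contribute at most $\frac12\nor{D^2\Psi}h^2$ to
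\eqref{A:qcons}.

\begin{theorem}\label{T:path}
Assume \eqref{A:first}, \eqref{A:qmono}, and \eqref{A:qcons}. Let $W$ and $\zeta$
be continuous paths with $\osc(\zeta,t_n,t_{n+1})\le\lambda_0h$ for $0\le n<N$.
Let $u$ solve \eqref{E:eq}, and let $v_h$ be given by \eqref{E:vh}. Then
\begin{equation}\label{E:main}
\nor{v_h-u}\le2A\nor{\zeta-W}+\big(2A(1+\lambda_0)+K\big)\sqrt N\,h .
\end{equation}
\end{theorem}

Taking $W=\zeta$, affine on each step, gives \eqref{E:Seeger} under the hypotheses
of \cite[Theorem 5.1]{Se}, and in particular Theorem \ref{T:intro}.

All we need to know about $u$ is that it cannot cross a smooth solution. This is
standard, and we include the proof.

\begin{lemma}\label{L:cross}
Let $W$ be piecewise linear, and let $\Psi$ be a smooth solution driven by $W$ on
$[s,t]$, with bounded gradient. If $u(\cdot,s)\le\Psi(\cdot,s)$, then
$u(\cdot,t)\le\Psi(\cdot,t)$. The same holds with both inequalities reversed.
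\end{lemma}

\begin{proof}
We may assume that $\dot W$ is constant on $[s,t]$. Let $\ell$ be the Lipschitz
constant of $\dot W\cdot H$, and let $\Lambda>\ell$ and $\epsilon>0$. If
$(u-\Psi)(x,r)-\epsilon e^{\Lambda r}(1+|x|^2)$ were positive somewhere, it would
attain its maximum at a point with $r\in(s,t]$, because $u-\Psi$ grows at most
linearly. The viscosity inequality there gives $\Lambda(1+|x|^2)\le2\ell|x|$,
which is false. Now let $\epsilon\to0$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:path}]
By (W2), we may assume that $W$ is piecewise linear. Put
\[
\delta=\nor{\zeta-W}+(\lambda_0+\sqrt N)h,\qquad
c_n=2A\delta+\frac{nKh^2}{\delta},\qquad \Phi=\Phi_\delta .
\]
If $r$ and $r'$ lie in the same step of $\mcl P$, then $|\zeta(r)-W(r')|<\delta$,
so all the values of $\Phi$ below are defined. We claim that
\begin{equation}\label{E:claim}
v_h(x,t)-u(y,t)\le\Phi\big(x-y,\zeta(t)-W(t)\big)+c_n
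\qquad\text{for }x,y\in\RR^d,\ t\in[0,t_n].
\end{equation}
For $n=0$ this follows from $u_0(x)-u_0(y)\le L|x-y|$ and \eqref{E:cone}. Assume it
for some $n<N$, and let $t\in(t_n,t_{n+1}]$.

\emph{Step 1: the scheme moves.} Fix $y$. The function
$(x,r)\mapsto\Phi(x-y,\zeta(r)-W(t_n))$ is a smooth solution driven by $\zeta$,
with Hessian bounded by $1/\delta$. Apply $S_h(t,t_n;\zeta)$, in the variable $x$,
to \eqref{E:claim} at time $t_n$. Since $u(y,t_n)$ is a constant, \eqref{A:qmono}
and \eqref{A:qcons} give
\begin{equation}\label{E:half}
v_h(x,t)-u(y,t_n)\le\Phi\big(x-y,\zeta(t)-W(t_n)\big)+c_{n+1}
\qquad\text{for all }x,y.
\end{equation}

\emph{Step 2: the equation moves.} Fix $x$. By the reflection symmetry of
\eqref{E:system},
\[
\Psi(y,r):=v_h(x,t)-c_{n+1}-\Phi\big(x-y,\zeta(t)-W(r)\big)
\]
is a smooth solution driven by $W$ on $[t_n,t]$. Inequality \eqref{E:half} says
that $u(\cdot,t_n)\ge\Psi(\cdot,t_n)$. Lemma \ref{L:cross} gives
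$u(\cdot,t)\ge\Psi(\cdot,t)$, which is \eqref{E:claim} at time $t$ with the
constant $c_{n+1}$. The claim follows.

Now set $x=y$. Since $\Phi(0,z)\le0$, we obtain $v_h-u\le c_N$. The same induction,
with $\check\Phi$ and $-c_n$ in place of $\Phi$ and $c_n$ and the inequalities
reversed, gives $v_h-u\ge-c_N$. Finally, $c_N$ is at most the right-hand side of
\eqref{E:main}, because $\delta\ge\sqrt N\,h$ and $N\ge1$.
\end{proof}

The order $\sqrt N\,h$ cannot be improved under these hypotheses. For \eqref{E:LF}
with $W=\zeta=0$ and $u_0(x)=|x|$, the error at $(0,T)$ is $h\,\mathbf E|X_N|$,
where $X_N$ is a lazy simple random walk with step variance $\theta$. This is
asymptotic to $h\sqrt{2\theta N/\pi}$ as $N\to\infty$.

\section{Convergence rates}\label{S:rates}

We keep the assumptions of Section \ref{S:path} and write
$u_h=v_h(\cdot;W_h,\mcl P_h)$. By Theorem \ref{T:path}, finding a rate amounts to
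bounding $\nor{W_h-W}$ and counting the steps of $\mcl P_h$. Constants $C$ depend
only on $A$, $K$, $\lambda_0$, and a fixed $\lambda\in(0,\lambda_0)$.

\subsection{A fixed continuous path}

Extend $W$ as a constant beyond $T$, and let $\omega$ be a continuous increasing
modulus of continuity for it. Define $\rho_h$ by
$\rho_h^{1/2}\omega(\rho_h^{1/2})=\lambda h$, and set
\begin{equation}\label{E:regular}
\mcl P_h=\{\min(n\rho_h,T)\}_{n\ge0},\qquad M_h=\lfloor\rho_h^{-1/2}\rfloor .
\end{equation}
Let $W_h$ interpolate $W$ linearly at the multiples of $M_h\rho_h$.

\begin{theorem}\label{T:fixed}
For small $h$, $\nor{u_h-u}\le C\sqrt{1+T}\,\omega(\rho_h^{1/2})$.
\end{theorem}

\begin{proof}
On each step, $W_h$ oscillates by at most
$\omega(\rho_h^{1/2})/M_h=\lambda h/(M_h\rho_h^{1/2})$, which is below $\lambda_0h$
for small $h$. Moreover $\nor{W_h-W}\le\omega(\rho_h^{1/2})$, and
$N\le(1+T)/\rho_h$ gives $\sqrt N\,h\le\lambda^{-1}\sqrt{1+T}\,\omega(\rho_h^{1/2})$.
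Apply Theorem \ref{T:path}.
\end{proof}

\subsection{Brownian paths}

Let $W$ be a one-dimensional Brownian motion.

\subsubsection{Regular partitions}

Fix $\kappa\in(1,\lambda_0/\lambda)$. By L\'evy's theorem, almost surely
$\omega(r)=\kappa\sqrt{2r|\log r|}$ is a modulus for $W$ on $[0,T]$ for small $r$.
If $\rho_h^{3/4}|\log\rho_h|^{1/2}=\lambda h$, then Theorem \ref{T:fixed} applies
with $\kappa\lambda$ in place of $\lambda$. It gives the rate of \cite{Se}: almost
surely, $\nor{u_h-u}\le C\sqrt{1+T}\,h^{1/3}|\log h|^{1/3}$ for small $h$.

\subsubsection{Random partitions}

For $\eta>0$, let $T_0=0$ and $T_{j+1}=\inf\{t>T_j:\osc(W,T_j,t)>\eta\}$. Take
$\eta=\eta_h\ge\lambda_0h$ with $\eta_h\to0$, and let $W_h$ interpolate $W$ linearly
at these times. To form $\mcl P_h$, divide each $[T_j,T_{j+1}]$ into
$\lceil\eta_h/(\lambda_0h)\rceil$ equal steps, and stop at $T$.

\begin{theorem}\label{T:random}
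Almost surely, for all small $h$,
$\nor{u_h-u}\le C\big(\eta_h+\sqrt{Th/\eta_h}\big)$.
\end{theorem}

The choice $\eta_h=h^{1/3}|\log h|^{-2/3}$ recovers \cite[Theorem 6.3]{Se}, and
$\eta_h=h^{1/3}$ gives Theorem \ref{T:introBM}.

\begin{proof}
On each step $W_h$ oscillates by at most $\lambda_0h$, and
$\nor{W_h-W}\le\eta_h$. If $J(\eta)$ is the number of $j\ge0$ with $T_j<T$, then
$N\le2J(\eta_h)\eta_h/(\lambda_0h)$. By Theorem \ref{T:path}, it suffices to show
that, almost surely, $J(\eta)\le CT/\eta^2$ for small $\eta$.

By the strong Markov property and scaling, the differences $T_{j+1}-T_j$ are
independent copies of $\eta^2\tau$, where $\tau$ is the time $T_1$ for $\eta=1$.
This time is positive and at most the exit time from $[-1,1]$, so it has a mean
$\mu>0$ and a finite variance. For $n=\lceil2T/(\mu\eta^2)\rceil$, Chebyshev's
inequality gives
\[
\mathbf P(J(\eta)>n)=\mathbf P(T_n<T)\le\frac{n\eta^4\operatorname{Var}\tau}{T^2}
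=O(\eta^2).
\]
The Borel--Cantelli lemma proves the bound along $\eta=2^{-l}$. By induction on
$j$, each $T_j$ is nondecreasing in $\eta$. Hence $J$ is nonincreasing, and the
bound holds for all small $\eta$ with $4C$ in place of $C$.
\end{proof}

\subsubsection{Scaled random walks}

Finally, let $\rho_h^{3/4}=\lambda h$, and define $\mcl P_h$ and $M_h$ by
\eqref{E:regular}. Let $W_h$ start at $0$ and have independent, equally likely
slopes $\pm(M_h\rho_h)^{-1/2}$ on consecutive intervals of length $M_h\rho_h$. For
small $h$, it oscillates by at most $(\rho_h/M_h)^{1/2}\le\lambda_0h$ on each step.
By Theorem \ref{T:path}, $u_h$ is then within $C\sqrt{1+T}\,h^{1/3}$ of the exact
solution driven by $W_h$. Donsker's theorem and (W2) now show that $u_h$ converges
to $u$ in distribution, as in \cite[Theorem 6.4]{Se}.

\end{document}
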